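# A Tight 3/2-Approximation for Strip Packing with Rectangles Narrower than the Strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Strip Packing, rectangles must be placed without overlap or rotation in a strip of width $W$ so that the height used is minimal. No approximation ratio below $\frac32$ is possible unless P = NP, and the best published ratio is $\frac53+\varepsilon$.

We give a polynomial-time algorithm with ratio exactly $\frac32$ for instances whose rectangles have width at most $(1-\delta)W$, where $\delta>0$ is any constant. The lower bound already holds for these instances, so this determines their approximability with no $\varepsilon$ loss.

We also show that the barrier at $\frac32$ is confined to degenerate instances. If rectangles of height at most $0.49\,\mathrm{OPT}$ have area at least $\rho W\,\mathrm{OPT}$ for some constant $\rho>0$, then we achieve a constant ratio strictly below $\frac32$. The main idea is to repair a wrong distribution of the tall rectangles by widening every place that received too little, and to pay for all of these widenings with a single vertical cut.

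## 1 Introduction

An instance of Strip Packing (SP) consists of a width $W\in\mathbb N$ and $n$ rectangles, called *items*, with integer widths $w(i)\le W$ and integer heights $h(i)$. A *packing* places the items in $[0,W]\times[0,\infty)$, axis-parallel, unrotated and with disjoint interiors. We want to minimize its height, and we denote the minimum by $\mathrm{OPT}$. In scheduling terms, each job needs a contiguous range of a resource for an uninterrupted period of time.

A ratio below $\frac32$ would decide Partition. Given numbers with sum $S$, add four copies of $S$, use all the numbers as widths of items of height $1$, and set $W=5S/2$. Then $\mathrm{OPT}=2$ for yes-instances and $\mathrm{OPT}\ge3$ otherwise. Note that no item here is wider than $\frac25W$.

The best published upper bound is $\frac53+\varepsilon$, due to Harren, Jansen, Prädel and van Stee [8]. Eberle, Hommelsheim, Rau and Walzer [5] reached $\frac32+\varepsilon$ for Demand Strip Packing, the relaxation in which items may be sliced vertically. They suggested that a similar structural result might lead to $\frac32$ for SP.

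### 1.1 Our main results and technical contribution

**Theorem 1.1.** *For every $\delta>0$, there is a polynomial-time $\frac32$-approximation algorithm for SP on instances whose items have width at most $(1-\delta)W$.*

**Theorem 1.2.** *For all $\delta,\rho>0$, there are $\gamma>0$ and a polynomial-time algorithm with the following property. If all items have width at most $(1-\delta)W$, and the items of height at most $0.49\,\mathrm{OPT}$ have total area at least $\rho W\,\mathrm{OPT}$, then the algorithm returns a packing of height at most $(\frac32-\gamma)\mathrm{OPT}$.*

Both theorems rest on a structural result. Scale the strip to width $1$, and list the items of height greater than $\frac12$ by non-increasing height. A *run* is a set of consecutive items of this list. Its *bundle* is a single rectangle whose width is the total width of the run and whose height is the largest height in the run.

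**Theorem 1.3.** *For all $\delta,\rho\in(0,\frac1{100}]$, there are constants $\gamma_*,\omega_0,C>0$ and $\varepsilon=\gamma_*/64$ such that the following holds. Suppose that all items have width at most $1-\delta$, that they fit into height $1-\varepsilon$, and that those of height at most $0.49$ have total area at least $\rho$.*

*Then the list can be split into at most $C$ runs such that their bundles, the remaining items, and an extra item of width $\omega_0$ and height $\frac12$ together fit into height $\frac32-\gamma_*$.*

The runs can be guessed. A known knapsack algorithm then packs everything except a set of negligible area, for which the extra item and the saving $\gamma_*$ leave room.

**Key repacking procedures.** Narrow tall items occupy a bounded number of places in a well-structured packing, and an algorithm cannot hope to fill these places exactly. However, *widening* a place never creates an overlap, because whatever passes above or below it is only given more room.

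We therefore overfill the places, using a few slightly wider tall items that we call *donors*. Only the place that the donors came from has to shrink, so only the items passing over or under that one place must be moved. If a donor is too tall for its new place, we lift the items above it. These two costs add up to at most $\frac12$, and most of our work goes into keeping the sum strictly smaller.

**What remains open.** We do not settle the unrestricted problem. Items of width exactly $W$ are harmless, since they can be stacked separately. Our argument does not cover items of width strictly between $(1-\delta)W$ and $W$, because it slides items sideways by a constant fraction of $W$. We have not tried to optimize the constants or the running time.

### 1.2 Related work

Baker, Coffman and Rivest [1] gave a 3-approximation for SP. Schiermeyer [15] and Steinberg [16] obtained ratio 2, Harren and van Stee [9] went below 2, and [8] reached $\frac53+\varepsilon$. To our knowledge, no better ratio has been published under the width bound of Theorem 1.1.

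The ratio $\frac32+\varepsilon$ is known when every item is small in at least one dimension [6], for guillotine packings [13], and for Demand Strip Packing [5], where it improves on [4, 7]. In pseudo-polynomial time, SP admits ratio $\frac54+\varepsilon$ [11], and no ratio below $\frac54$ is possible unless P = NP [10].

We borrow several ideas. Reserving an extra item for whatever an algorithm fails to pack goes back to [8] and is central to [4, 5]. Using area as profit follows [2, 9]. Lemma 2.1 is a variant of the box partitions and slicing arguments in [11, 14]. Our horizontal deformation is related to the Stretching Lemma of [5].

### 1.3 Preliminaries

**Notation.** The strip has width $1$. A *column* is a vertical line; we ignore the finitely many columns that contain an edge of an item. For a set $Y$ of columns, $|Y|$ is its total length.

An item *meets* $Y$ if it covers a part of $Y$ of positive length, and it *spans* an interval if it covers all of it. It *crosses* level $t$ if its bottom is below $t$ and its top is above $t$. The *depth* of level $t$ is $1-t$. To *flip* a packing of the unit square is to turn it upside down, and to *mirror* it is to exchange left and right. Our existence proofs may place an item twice, in which case one copy is dropped.

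**Known packing procedures.**

**Lemma 1.4 (Next-Fit Decreasing Height [3]).** *Items of total area $A$, width at most $a$ and height at most $b$ can be packed in polynomial time into width $a$ and height $2A/a+b$. The same holds with the two dimensions exchanged.*

**Lemma 1.5 (Jansen and Solis-Oba [12]).** *For every $\eta>0$, there is a polynomial-time algorithm that takes rectangles with profits and an $a\times b$ box. It packs into an $a\times(1+\eta)b$ box a subset whose profit is at least $1-\eta$ times the largest profit that fits into the $a\times b$ box.*

Finally, we *deal* a list of items to a sequence of intervals as follows. Put consecutive items into the current interval. When an item does not fit, skip it and move on to the next interval. If the total length of the intervals is at least the total width of the items, this exhausts the list. It skips at most one item per interval.

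## 2 Key repacking procedures

Sections 2–6 assume the hypotheses of Theorem 1.3. All constants below are powers of two. Let $\mu$ be the largest one that is at most $\min\{\delta,\rho\}/100$. For a parameter $\theta$, put
$$\bar\tau(\theta)=\theta/2^{8},\qquad \gamma(\theta)=\mu\theta/2^{15},\qquad \zeta(\theta)=\gamma(\theta)/2^5 .$$
For a parameter $\kappa$, put
$$\theta_1=\kappa/16,\qquad \theta_2=\zeta(\theta_1)/4,\qquad \kappa^-=\zeta(\theta_2)/2 .$$
Let $\kappa_0=\mu/16$ and $\kappa_{i+1}=\kappa_i^-$. Set $\gamma_*=\kappa_{1/\mu}$ and $\varepsilon=\gamma_*/64$.

We will work with one $\kappa=\kappa_i$, where $i<1/\mu$, and with $\theta\in\{\theta_1,\theta_2\}$. We abbreviate $\gamma=\gamma(\theta)$ and $\zeta=\zeta(\theta)$. In every case $\gamma_*\le\gamma/2$, $\varepsilon\le\zeta$, $2\kappa^-\le\zeta$ and $64\varepsilon\le\mu^2$.

### 2.1 Normal packings

**Lemma 2.1.** *There are a power of two $g\le\varepsilon$, a number $\omega\ge\omega_0$ and an integer $K\ge1$ with $K\omega\le\varepsilon g^2$, where $\omega_0>0$ depends only on $\varepsilon$, such that the following holds. Apart from two sets of* scrap, *all items can be packed into the unit square with these properties.*

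1. *Each packed item is* thick *or* thin. *Thick items have their heights rounded up to multiples of $g$, and their bottoms lie on* grid levels, *that is, on multiples of $g$. Thin items cross no grid level.*
2. *The thick items are partitioned into at most $K$* boxes. *A box is a rectangle filled exactly by items of one rounded height, standing side by side. An item wider than $\omega$ is alone in its box.*
3. *The* flat scrap *has total area at most $3\varepsilon$, and its items have height at most $\varepsilon$. The* narrow scrap *consists of at most $K$ items of width at most $\omega$ and height at most $\frac12$.*

*Proof.* Put $a_0=\varepsilon$, $g_j=\varepsilon a_j/2$ and $a_{j+1}=\varepsilon g_j$. For some $j<1/\varepsilon$, the items with height in $(a_{j+1},a_j]$ have area at most $\varepsilon$. They become flat scrap. Let $g=g_j$, and call the higher items thick and the lower ones thin.

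Stretch a packing of height $1-\varepsilon$ vertically to height $1$. The space of each thick item grows by at least $2g$, which allows us to round it and align it with the grid. The thin items that cross a grid level have area at most $\varepsilon g\cdot\frac1g=\varepsilon$ and become flat scrap.

A *piece* is either a thick item, or a maximal rectangle between two consecutive grid levels that contains no part of a thick item. A piece of the second kind carries the thin items inside it. The pieces tile the square, so their widths sum to at most $1/g$.

Let $N(\omega)$ be the number of pieces wider than $\omega$. Summing over all powers of two gives $\sum_\omega\omega N(\omega)\le2/g$. Hence, for any $\eta>0$, some $\omega\le\eta$ that is bounded below in terms of $\eta$ and $g$ satisfies $\omega N(\omega)\le\eta$. Call a piece *narrow* if its width is at most $\omega$, and *tall* if its height exceeds $\frac12$.

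Draw vertical lines along the walls and along the edges of all pieces wider than $\omega$. Then add the edges of all narrow tall pieces cut by these lines. This gives $B\le6N(\omega)+6$ lines. No two tall pieces share a column, so none of the lines cuts a narrow tall piece. Discard the at most $B/g$ narrow pieces that are cut.

In a slab between consecutive lines, every piece wider than $\omega$ that meets the slab spans it. The *pattern* of a column is the set of vertical intervals occupied there by narrow pieces. There are at most $P=3^{1/g}$ patterns. Permute the columns of each slab so that equal patterns are adjacent, and so that patterns with the same tall interval are adjacent.

Each tall interval of a slab now yields a rectangle, which the tall items with that interval fill exactly. The other intervals yield at most $BP/g$ rectangles in total. For each height, deal the remaining narrow pieces of that height to these rectangles, and discard the skipped pieces.

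The boxes are the thick items wider than $\omega$ and the groups of thick items placed in the rectangles. Both the number of boxes and the number of discarded pieces are at most $K=\lceil N(\omega)+2BP/g\rceil$. A small enough $\eta$ gives $K\omega\le\varepsilon g^2$. Discarded thick items form the narrow scrap. The thin items in discarded pieces have area at most $\varepsilon$ and join the flat scrap. ∎

We fix this *normal packing*. From now on, the height of a thick item means its rounded height. An item or box is *tall* if its height exceeds $\frac12$. No tall item is scrap. We may flip or mirror the normal packing, and reorder the items inside a box.

For a grid level $t$, let $y_t(x)$ be the top of the item that crosses level $t$ in column $x$. If there is no such item, let $y_t(x)=t$. This function takes grid values and is constant between consecutive box edges.

### 2.2 Donors

Let $\Gamma=2K+2/\varepsilon$ and $M=5K^2\Gamma$.

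**Lemma 2.2 (Donor Lemma).** *Let $\mathcal A$ be a set of tall items of width at most $\omega$. We can declare at most $M$ of them* heads *so that one of the following holds. Either all of $\mathcal A$ are heads, or, after reordering one box, a group $G$ of $5K$ heads stands side by side on an interval $I$ with these properties.*

1. *Every item of $G$ is at least as wide as every item of $\mathcal A$ that is not a head.*
2. *The items outside $G$ that meet $I$ consist of a set $\mathcal S$ of items spanning $I$, of thin items of total area at most $\varepsilon$, and of thick items of width at most $\omega$ and total width at most $7K\omega/g$.*

*Proof.* If $|\mathcal A|<M$, all its items become heads. Otherwise the $M$ widest do, and some box contains $5K\Gamma$ of them. Arrange these in $\Gamma$ groups of $5K$ at the left end of the box.

At most $2K$ groups have a box edge in the interior of their interval. Consider the others, of which there are at least $2/\varepsilon$. For one of them, with interval $I$, the thin items that have an endpoint inside $I$ have area at most $\varepsilon$.

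A thick item wider than $\omega$ is a box, so it spans $I$ if it meets $I$. Between two consecutive grid levels, the narrower thick items that meet $I$ have total width at most $|I|+2\omega\le7K\omega$. ∎

The items of $G$ are the *donors*. We write $h(G)$ for their common height and put $\varphi=1-h(G)$. The items of $\mathcal S$ have total height at most $\varphi$. To *cut* at $I$ is to remove $\mathcal S$ and to add the other two sets in property 2 to the flat and the narrow scrap, respectively.

We will apply Lemma 2.2 at most twice, the second time giving a group $G'$ on an interval $I'$ of a different box. Tall items wider than $\omega$ also count as heads. All other tall items are *tail items*.

Move the tail items of each box to its right end, and call the interval they occupy a *bin*. For each height, deal the tail items of that height, in the order of the sorted list, to the bins of that height. Skipped items are *leftovers*, and the empty part of a bin is its *gap*. There are at most $K$ leftovers and at most $K$ gaps. Moreover,
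$$\text{for each height, the total gap length equals the total leftover width.}\tag{1}$$

Split the sorted list before and after every head and every leftover, and between the contents of different bins. This gives at most $C=4M+6K$ runs, and $C$ is bounded in terms of $\delta$ and $\rho$. We never separate the items that were dealt to a bin. Our packings are therefore packings of the corresponding bundles.

### 2.3 Refilling

First add to the flat scrap all items with bottom at least $1-\zeta$ or top at most $\zeta$. Then give each tall height one of three treatments.

- **Parking.** The gaps keep their lengths, and the leftovers are set aside.
- **Merging**, allowed only for heights above $1-\zeta$. No remaining item meets the gaps of such heights. We contract these gaps to length zero, except for one, which receives all leftovers of merged heights.
- **Repairing**, by a group whose donors are at least as wide as the leftovers of this height. Donors are put into each gap until their total width reaches its length, and the gap is widened accordingly. They stand at the bottom level of the bin. The leftovers move to $I$.

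By (1), a group spends at most $2K$ donors on repairs. Each donor taken from $G'$ is replaced in $I'$ by a donor of $G$, which will be at least as wide. Hence at least $K$ donors stay in $I$. Whenever anything is repaired, we cut at $I$ and stand the contents of $I$ on the floor.

The gaps, $I$ and $I'$ are the *special intervals*. Their total length is at most $11K\omega$, which is less than $\mu$.

**Lemma 2.3 (Refilling Lemma).** *Let $t\ge\frac12$ be a grid level and let $L\ge0$. Suppose that whenever a donor of height $f$ is put into a box of height $h<f$, we have $h\ge t$ and $f-h\le L$.*

*Lift by $L$ all items with bottom at least $t$. Then all items other than the scrap, the parked leftovers and $\mathcal S$ (if we cut) can be packed into $[0,1]\times[0,1+L]$ by horizontal moves. These moves follow a non-decreasing map of $[0,1]$. The map displaces no point by more than $11K\omega$, and it is a translation between consecutive special intervals.*

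*Proof.* The lift keeps the items disjoint and moves no tall item. A box of height $h\ge t$ has its top at level at least $t$. Everything above it is therefore lifted, and its donors have enough vertical room.

Give each special interval the new length prescribed above. For $I$ and $I'$, this is the total width of their new contents. By (1), and since donors only move between special intervals, the total length does not change. Let $\Phi$ be the continuous map of $[0,1]$ that realizes the new lengths and is a translation elsewhere.

Only $I$ and the merged gaps can shrink, and they are met by no item other than their own contents. So an item that occupied the columns $[a,b]$ fits into $[\Phi(a),\Phi(b)]$. Items that shared no column still share none. ∎

We call the resulting packing the *base*. The lemma remains true if further items are removed beforehand.

### 2.4 Roofs and slots

Let $Y$ be a set of columns, and let $y\ge\frac12$ be a level that no item crosses in $Y$. The *roof* of $(Y,y)$ is the set of items that meet $Y$ and have bottom at least $y$. Let $Y^\circ$ be $Y$ without the special intervals.

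Suppose that we remove the roof, and that either $L=0$ or $y_t\equiv y$ on $Y$. Then no remaining item that meets $Y$ is lifted. The base is therefore empty above level $y$ on $\Phi(Y^\circ)$.

**Lemma 2.4 (Slot Lemma).** *Let $Y$ consist of at most $2K+1$ intervals, with $|Y|\ge\mu^2g$. Suppose that all items, except the scrap and some leftovers of height at most $r$, are packed below level $\frac32-\gamma$. Suppose also that $r\ge\frac12$, and that a region of height $r$ below that level is empty on the image of $Y^\circ$. Then the conclusion of Theorem 1.3 holds.*

*Proof.* The narrow scrap, the missing leftovers and the extra item all have width at most $\omega$ and height at most $r$. Their total width is at most $10K\omega/g$.

The set $Y^\circ$ consists of at most $3K+3$ intervals and has length at least $\mu^2g-11K\omega$. Filling these intervals greedily wastes at most $\omega$ in each. Since $27K\omega/g\le27\varepsilon g<\mu^2g$, all these items fit.

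The flat scrap has area at most $4\varepsilon+2\zeta\le6\zeta$, and its items have height at most $\zeta$. By Lemma 1.4, it fits on top in a layer of height $13\zeta<\gamma/2$. The total height is at most $\frac32-\gamma/2\le\frac32-\gamma_*$. ∎

## 3 Overview and two preliminary choices

We must place the roof and the stack $\mathcal S$ above the base, away from the slot.

Suppose the roof has depth $s$. The slot then has height about $\frac12+s$, so only taller heights need repair, and a lift of about $h(G)-\frac12-s$ suffices. The lift, the roof and the stack together cost about
$$\big(h(G)-\tfrac12-s\big)+s+\varphi=\tfrac12 .$$

We save a constant in one of three ways.

1. If few long items cross the cut, the stack costs less than $\varphi$ (Section 4).
2. If many do, we put the slot next to the cut. There these items belong to both the stack and the roof, and we pay for them only once (Section 5).
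3. If $\varphi$ is tiny, neither saving is enough. We then use a second, shorter group of donors (Sections 4 and 6).

Section 7 deals directly with the instances that violate the area hypothesis.

The area hypothesis is used only in the next lemma, which fixes $\kappa$.

**Lemma 3.1 (Window Lemma).** *After flipping and mirroring suitably, there are $\kappa=\kappa_i$ with $i<1/\mu$, an interval $X=[x,x+\mu]$, a level $y\in[\frac12+\kappa,1-2\kappa]$ and a set $Y\subseteq X$ with these properties.*

1. *$Y$ consists of at most $2K+1$ intervals, $|Y|\ge\mu^2g$, and $y_{1/2+\kappa}\equiv y$ on $Y$.*
2. *Every item of the roof of $(Y,y)$ with bottom at most $1-2\kappa^-$ lies within the columns $[x-2\mu,1-6\mu]$.*

*Proof.* Let $U(\kappa)$ be the set of columns in which $y_{1/2+\kappa}\le1-2\kappa$. A column lies outside $U(\kappa)$ exactly if it has an item with bottom below $\frac12+\kappa$ and top above $1-2\kappa$. Thus $U(\kappa)$ grows as $\kappa$ decreases.

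Consider a column that lies outside $U(\kappa_0)$ both before and after flipping. All but $6\kappa_0$ of it is covered by items higher than $\frac12-3\kappa_0>0.495$. The packed items of height at most $0.495$ have area at least $\rho-4\varepsilon$. So in one of the two orientations, $|U(\kappa_0)|\ge\rho/4\ge2\mu$.

Choose $i<1/\mu$ such that $U=U(\kappa_i)$ and $U'=U(\kappa_{i+1})$ satisfy $|U'\setminus U|\le\mu$. Call an item *upper* if its bottom lies in $[\frac12+\kappa,1-2\kappa^-]$. An upper item covers only columns of $U'$.

Choose $f\le f'$ with $|U\cap[0,f]|=|U\cap[f',1]|=\mu$. Then $|U'\cap[0,f]|\le2\mu$.

Suppose that one upper item starts before $f$ and ends after $1-6\mu$, and that another starts before $6\mu$ and ends after $f'$. The second item shows that $f\le8\mu$. The first then has width greater than $1-14\mu>1-\delta$, a contradiction. After mirroring if necessary, no upper item starts before $f$ and ends after $1-6\mu$.

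Some interval $X=[x,x+\mu]$ contains a part of $U\cap[0,f]$ of length at least $\mu^2$. Let $y$ be the most frequent value of $y_{1/2+\kappa}$ on this part, and let $Y$ be the set where it is attained. This gives property 1.

An upper item that meets $Y$ starts before $f$, so it ends by $1-6\mu$. It covers at most $2\mu$ of $[0,f]$, so it starts no earlier than $x-2\mu$. ∎

For each $\theta\in\{\theta_1,\theta_2\}$, we also fix a threshold $\tau=\tau(\theta)$.

**Lemma 3.2.** *There is a multiple $\tau$ of $4\gamma$ in $[\bar\tau,2\bar\tau]$ with the following property, both before and after flipping. The columns that contain an item of height at least $\tau/4$ whose top has depth in $(\tau-2\gamma,\tau+2\gamma)$ have total length at most $\mu/2$.*

*Proof.* There are at least $32/\mu$ candidates for $\tau$, and their depth intervals are disjoint. In one column and one orientation, the tops of items of height at least $\bar\tau/4$ are at least $\bar\tau/4$ apart. So a column counts for at most $6$ candidates in each orientation. Averaging gives a candidate with total length at most $12\mu/32$. ∎

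Call a donor group $G$ *$\theta$-dominant* if
$$\tfrac12+\tau<h(G)\le1-\theta$$
and its donors are at least as wide as every tail item with height in $(\frac12+\tau,1-\zeta]$.

An item of $\mathcal S$ is *right-long* if it extends at least $\mu$ beyond $I$ to the right. *Left-long* is defined symmetrically. An item is *long* if it is right-long or left-long, and *short* otherwise. Short items have width at most $3\mu$. Let $\psi$ be the total height of the long items.

## 4 Few long items cross the cut

In this section, we use the orientation, the window and the roof of Lemma 3.1. We lift at level $t=\frac12+\kappa$. The depth $s=1-y$ satisfies $2\kappa\le s\le\frac12-\kappa$.

**Lemma 4.1.** *Suppose that the base has been formed with lift $L$ and with the roof removed. Suppose that $\mathcal S$ splits into a set of total height at most $p\le\kappa/2$ and a set of short items of total height at most $q$. Put*
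$$r=\tfrac12-\gamma+s-p\ \ge\ t .$$
*If $L+s+p\le\frac12-\gamma$ and $L+q\le\frac12-\gamma$, and all parked leftovers have height at most $r$, then the conclusion of Theorem 1.3 holds.*

*Proof.* Roof items with bottom above $1-2\kappa^-$ are scrap. Move the others as a rigid unit, $5\mu$ to the right and up into the layer $[1+L,1+L+s]$. They stay inside the strip and start no earlier than $x+3\mu$. Each of them met $X$ before the move, so it now ends by $x+6\mu+1-\delta$. The image of $Y^\circ$ lies in $[x-\mu,x+2\mu]$ and is not covered by them.

Stack the short items, starting at level $1+L$. Use the columns $[0,3\mu]$ if $x\ge4\mu$, and $[1-3\mu,1]$ otherwise. This stack avoids both the roof and the image of $Y^\circ$.

Stack the rest of $\mathcal S$ against the opposite wall, between levels $\frac32-\gamma-p$ and $\frac32-\gamma$. These items have width at most $1-\delta$, so they avoid the short ones.

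The image of $Y^\circ$ is empty from level $y$ to level $\frac32-\gamma-p=y+r$. Lemma 2.4 applies. ∎

**Lemma 4.2.** *The conclusion of Theorem 1.3 holds if no tail item has height in $(\frac12+\tau,1-\zeta]$. It also holds if there is a $\theta$-dominant group with $\psi\le\theta/4$.*

*Proof.* In the first case, merge the heights above $1-\zeta$ and park the others. No cut is needed, and Lemma 4.1 applies with $L=p=q=0$.

In the second case, cut at $I$ and take $p=\psi$ and $q=\varphi$. Merge the heights above $1-\zeta$, repair those in $(r,1-\zeta]$ by $G$, and park the others. Since $r\ge t$, Lemma 2.3 applies with $L=\max\{0,h(G)-r\}$.

If $L=0$, the conditions of Lemma 4.1 follow from $s\le\frac12-\kappa$ and $\varphi<\frac12-\tau$. If $L>0$, then $\varphi\ge\theta$ gives
$$L+s+\psi=\tfrac12-\varphi+\gamma+2\psi\le\tfrac12-\tfrac\theta2+\gamma\le\tfrac12-\gamma ,$$
and also $L+\varphi=1-r\le\frac12-\kappa$. ∎

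The next lemma handles two groups that are both nearly as high as the square.

**Lemma 4.3.** *Let $G$ and $G'$ be donor groups with $h(G)>1-\theta_2$ and $1-\theta_1<h(G')\le1-4\theta_2$. Suppose that:*

1. *the donors of $G$ are at least as wide as those of $G'$ and as all tail items higher than $1-4\theta_2$;*
2. *the donors of $G'$ are at least as wide as all tail items with height in $(\frac12+\kappa,1-4\theta_2]$.*

*Then the conclusion of Theorem 1.3 holds.*

*Proof.* Use $\gamma$ and $\zeta$ for $\theta=\theta_2$, and cut at $I$ only. The whole stack $\mathcal S$ has height less than $\theta_2$, so we take $p=\theta_2$ and $q=0$. Repair the heights above $1-4\theta_2$ by $G$. Repair those in $(r,1-4\theta_2]$ by $G'$, and park the others.

Donors of $G$ enter only boxes higher than $1-\theta_1$, including the box of $G'$. Donors of $G'$ enter only boxes higher than $r$. Lemma 2.3 therefore applies with $L=\max\{\theta_1,h(G')-r\}$. Finally,
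$$L+s+p\le\max\big\{\theta_1+\tfrac12-\kappa+\theta_2,\ \tfrac12-2\theta_2+\gamma\big\}\le\tfrac12-\gamma .$$
Lemma 4.1 completes the proof. ∎

## 5 Many long items cross the cut

**Lemma 5.1.** *If there is a $\theta$-dominant group with $\psi>\theta/4$, then the conclusion of Theorem 1.3 holds.*

We first describe the layout. We then verify it separately for high and for low donors. In this section we are free to flip and mirror the packing again.

**The layout.** Cut at $I$, and let $X$ be the interval of length $\mu$ immediately to its right. We will choose a set $Y\subseteq X$ and a level $y$ of depth $s\ge\tau+\gamma$ that no item crosses in $Y$. Let $a$ be the total height of the right-long items that lie entirely above level $y$. Put
$$r=\tfrac12-\gamma+s\ \ge\ \tfrac12+\tau,\qquad t=\tfrac12+\varphi-\gamma .$$

Merge the heights above $1-\zeta$, repair those in $(\max\{r,t\},1-\zeta]$ by $G$, and park the others. Remove the roof of $(Y,y)$ and form the base with lift $L$ at level $t$.

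No item of the base crosses the left end of the image of $I$. We may therefore move the part of the base to the left of this point to the right end of the strip. Now the images of $I$ and $X$ lie within $[0,3\mu]$.

A parked leftover higher than $r$ has height at most $t$, and it is no wider than a donor. Put each such leftover on top of its own donor in $I$. At least $K$ donors are available, and the resulting height is at most $h(G)+t=\frac32-\gamma$.

Stack the short items in the columns $[3\mu,6\mu]$, starting at level $1+L$.

Consider the roof items that do not meet $I$; the others belong to $\mathcal S$ or to the scrap. They meet $X$, so together they occupy a range of columns of length at most $1-\delta+\mu$. Right-long items span $X$, so no roof item of this kind shares a level with one of them. Deleting these levels compresses the roof to height $s-a$. Place the compressed roof in the columns $[6\mu,1]$ at level $1+L$, and stack the long items above it.

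The image of $Y^\circ$ stays empty from level $y$ to level $y+r=\frac32-\gamma$. Lemma 2.4 therefore applies, provided that $Y$ and $L$ meet the requirements of Sections 2.3 and 2.4 and
$$L+\varphi\le\tfrac12-\gamma,\qquad L+(s-a)+\psi\le\tfrac12-\gamma .\tag{2}$$

### 5.1 High donors: $h(G)\ge t$

Flip and mirror so that the right-long items above $G$ have total height at least $\psi/4>\theta/16$. They span $X$ and lie above level $h(G)\ge t$. On $X$, the function $y_t$ is therefore at most the bottom of the lowest of them.

Let $y$ be the most frequent value of $y_t$ on $X$, and let $Y$ be the set where it is attained. Then $|Y|\ge\mu g$, and
$$\theta/16<a\le s\le1-t .$$

Put $L=h(G)-r=1-t-s\ge0$. Every repaired box is higher than both $t$ and $r$, so Lemma 2.3 applies. Moreover,
$$L+\varphi=\tfrac12+\gamma-s,\qquad L+(s-a)+\psi\le\tfrac12+\gamma-a .$$
Since $s\ge a>\theta/16\ge\tau+2\gamma$, we obtain $s\ge\tau+\gamma$ and both inequalities in (2).

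### 5.2 Low donors: $h(G)<t$

Every repaired box is now higher than the donors, so we take $L=0$. The first inequality in (2) follows from $\varphi<\frac12-\tau$.

Flip so that the long items above $G$ have total height greater than $\theta/8$. Let $d=\tau+2\gamma$, and let $Q$ be the topmost long item whose bottom has depth at least $d$. This item lies above $G$. Mirror so that $Q$ is right-long.

Let $p$ be the total height of the long items above $Q$ that are not right-long. These items are left-long, and their bottoms have depth less than $d$.

**Case $p\le\tau-2\gamma$.** Let $Y=X$, and let $y$ be the bottom of $Q$, so that $s\ge d$. The long items above level $y$ have total height $a+p$. Those below it have total height at most $\varphi-s$. Hence
$$(s-a)+\psi\le\varphi+p<\tfrac12-2\gamma .$$

**Case $p>\tau-2\gamma$.** Mirror the packing once more. The items counted by $p$ are now right-long and span the new interval $X$. The lowest of them has its bottom at a depth in $(\tau-2\gamma,d)$.

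In each column of $X$, consider the smallest depth that is at least $d$ and is not crossed by an item. It is a multiple of $g$. Suppose it exceeds $3\tau/2$. Then the item that crosses depth $d$ has height at least $\tau/4$, and its top has depth in $(\tau-2\gamma,\tau+2\gamma)$. By Lemma 3.2, such columns have total length at most $\mu/2$.

Among the other columns, let $s$ be the most frequent value of this depth, and let $Y$ be the set where it is attained. Then $|Y|\ge\mu g/2$, $d\le s\le3\tau/2$ and $a\ge p$. Hence
$$(s-a)+\psi\le\tfrac\tau2+2\gamma+\varphi<\tfrac12-\tfrac\tau2+2\gamma\le\tfrac12-\gamma .$$

In all cases, $Y$ consists of at most $2K+1$ intervals and has length at least $\mu^2g$. This proves Lemma 5.1. ∎

## 6 Proof of the structural theorem

*Proof of Theorem 1.3.* Fix the normal packing, the parameter $\kappa$ from Lemma 3.1, and the thresholds $\tau(\theta_1)>\tau(\theta_2)$ from Lemma 3.2. By Lemmas 4.2 and 5.1, it suffices to find $\theta\in\{\theta_1,\theta_2\}$ for which one of the following holds:

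- there is a $\theta$-dominant group;
- no tail item has height in $(\frac12+\tau(\theta),1-\zeta(\theta)]$.

Apply Lemma 2.2 to the items of width at most $\omega$ and height greater than $\frac12+\tau(\theta_2)$. If they all become heads, or if the resulting group $G$ has $h(G)\le1-\theta_2$, we are done with $\theta=\theta_2$. So assume that $h(G)>1-\theta_2$.

Apply Lemma 2.2 again, to the items that are not yet heads, have width at most $\omega$, and have height in
$$\big(\tfrac12+\tau(\theta_1),\,1-\zeta(\theta_1)\big],\qquad\text{where }\zeta(\theta_1)=4\theta_2 .$$
If they all become heads, or if the resulting group $G'$ has $h(G')\le1-\theta_1$, we are done with $\theta=\theta_1$. In this case $G'$ takes the role of the donor group, and the items of $G$ are ordinary heads.

Otherwise $1-\theta_1<h(G')\le1-4\theta_2$. The items of $G'$ were not heads after the first application, so they are no wider than the donors of $G$. All hypotheses of Lemma 4.3 hold, and that lemma completes the proof. ∎

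## 7 The low items have negligible area

**Lemma 7.1.** *Let $\delta\le\frac1{100}$. Suppose that all items have width at most $1-\delta$ and fit into height $1$. Suppose also that the items of height at most $0.49$ have total area at most $(\delta/100)^2$. Then a packing of height $\frac32$ can be found in polynomial time.*

*Proof.* Each item of height at most $0.49$ has width or height at most $\delta/100$. By Lemma 1.4, these items fit into two rectangles: a *narrow* one of size $\frac\delta{50}\times0.49$, and a *flat* one of size $(1-\delta)\times\frac\delta{50}$.

Call an item *single* if its height exceeds $0.51$, and *paired* if its height lies in $(0.49,0.51]$. Let $z$ be the total width of the single items, and put $z'=1-z$.

Fix a reference packing of height $1$. In it, no column contains both a single item and another single or paired item, and no column contains three paired items. Colouring an interval graph therefore splits the paired items into two *rows*, each consisting of items that share no column. Each row has total width at most $z'$.

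**Filling the rows.** Call a paired item *wide* if its width exceeds $\delta z'/100$. There are at most $200/\delta$ wide items, and we guess their rows.

Let $a$ and $b$ be the smallest heights of a wide item in rows 1 and 2, with value $\infty$ if there is none. Name the rows so that $a\ge b$, and put $c=\max\{\frac12,1-a\}$.

In the reference packing, the non-wide paired items higher than $c$ share no column with each other or with a wide item of row 1. We can therefore add all of them to row 1 without exceeding width $z'$.

Add further non-wide paired items to row 1 until some item $\ell$ does not fit. Set $\ell$ aside and put the rest into row 2. They fit, because the paired items have total width at most $2z'$. We have $h(\ell)\le c$ and $w(\ell)\le\delta z'/100$. If no such item arises, we simply omit $\ell$ below.

Sort each row by non-increasing height, start it at $x=z$, and pad it up to $x=1$ with an item of height zero.

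**The right end of the rows.** We claim that for $u<z'/3$, the heights $a_u$ and $b_u$ of the two rows just to the right of $x=1-u$ satisfy $a_u+b_u\le1$.

Suppose not, and say that $a_u\ge b_u$. One row has items of height at least $a_u>\frac12$ and of total width at least $z'-u$. In the reference packing, these items share no column. The other row has items of height at least $b_u$ and of total width at least $z'-u$. They are confined to the remaining columns, which have length at most $u$, and there are at most two of them per column. So $z'-u\le2u$, a contradiction.

For $u=w(\ell)$, we obtain
$$a_u+b_u+h(\ell)\le\tfrac32 .\tag{3}$$
If $c=\frac12$, this follows from the claim. Otherwise $b\le a<\frac12$. Wide items are wider than $\ell$, so $a_u\le a$ and $b_u\le b$. The sum in (3) is then at most $a+b+(1-a)<\frac32$.

**The packing.** Stand the single items on the floor in $[0,z]$.

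If $z<\delta/4$, stand one row on the floor and hang the other from level $\frac32$. By (3), the item $\ell$ fits between the rows at the right wall. By the claim with $u=\delta/2$, the narrow rectangle fits between them, starting at $x=1-\delta/2$. The flat rectangle fits at level $0.51$ in the columns $[\delta/4,1-3\delta/4]$.

If $z\ge\delta/4$, look at the two items just to the right of $x=1-w(\ell)$, one in each row. Stand on the floor the row whose item starts earlier. In the other row, put the corresponding item and all its successors at the top level of the first item, and put its predecessors at level $0.51$. (If there is no $\ell$, put the whole second row at level $0.51$.) Everything placed so far stays below level $1.02$.

By (3), the item $\ell$ fits on top at the right wall. Put the narrow rectangle at level $1$ at the left wall, and the flat rectangle at level $1.02$ in the columns $[\delta/4,1-3\delta/4]$. ∎

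## 8 The 3/2-approximation algorithm

We may assume that $\delta,\rho\le\frac1{100}$.

**Lemma 8.1.** *For all $\delta$ and $\rho$, there are $\gamma'>0$ and a polynomial-time algorithm with the following property. Suppose that it is given $T\ge\mathrm{OPT}$, that all items have width at most $1-\delta$, and that the items of height at most $0.49\,T$ have area at least $\rho T$. Then it returns a packing of height at most $(\frac32-\gamma')T$.*

*Proof.* Take the constants of Theorem 1.3 for $\delta$ and $\rho/2$, and scale the heights so that $T=1-\varepsilon$. Try all $n^{O(C)}$ ways to split the sorted list into at most $C$ runs.

For each of them, give profit $1$ to every bundle and to the extra item. Give every other item its area as profit. Run the algorithm of Lemma 1.5 on the box $1\times(\frac32-\gamma_*)$ with $\eta=\alpha/(C+2)$, where $\alpha>0$ is a small constant.

For the runs promised by Theorem 1.3, everything fits into the box, and the total profit is at most $C+2$. The algorithm therefore loses profit at most $\alpha<1$. It packs every bundle and the extra item, and the items it misses have height at most $\frac12$ and total area at most $\alpha$.

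By Lemma 1.4, the missed items of width at most $\sqrt\alpha$ fit into a rectangle of height $\frac12$ and width $4\alpha+\sqrt\alpha$. For small $\alpha$, this width is at most $\omega_0$, so they can replace the extra item. The other missed items have height at most $\sqrt\alpha$. They fit on top, in a layer of height $2\alpha+\sqrt\alpha$.

For small $\alpha$, the total height is at most
$$\tfrac32-\tfrac{\gamma_*}2\le\big(\tfrac32-\tfrac{\gamma_*}4\big)(1-\varepsilon).$$
We take $\gamma'=\gamma_*/4$. ∎

*Proof of Theorem 1.2.* Use Lemma 8.1 with $\rho/2$. Try all powers $T$ of $1+\gamma'/2$ between the largest item height and twice the sum of all heights, and keep the best complete packing.

One of these values lies in $[\mathrm{OPT},(1+\gamma'/2)\mathrm{OPT}]$ and satisfies the hypothesis of the lemma. For it, the height is at most $(\frac32-\gamma')(1+\frac{\gamma'}2)\mathrm{OPT}\le(\frac32-\frac{\gamma'}4)\mathrm{OPT}$. ∎

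*Proof of Theorem 1.1.* Put $\rho=(\delta/100)^2$. For an integer $T$, run the algorithm of Lemma 8.1, and also run the algorithm of Lemma 7.1 with heights divided by $T$. Accept $T$ if either produces a complete packing of height at most $\frac32T$.

Every $T\ge\mathrm{OPT}$ is accepted, because the area hypothesis of at least one of the two lemmas holds. Binary search between $0$ and the sum of all heights finds an accepted $T$ for which $T-1$ is rejected.

Then $T-1<\mathrm{OPT}$. Since $\mathrm{OPT}$ is an integer, $T\le\mathrm{OPT}$. The packing found for $T$ has height at most $\frac32\mathrm{OPT}$. ∎
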